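\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\om}{\omega}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\QC}{QC}
\DeclareMathOperator{\R}{R}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\mix}{mix}

\title{Quadratic circuits are not optimal for quadratic Boolean maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The multiplicative complexity of a Boolean map is the number of AND gates needed to compute it when XOR gates are free. Mirwald and Schnorr proved that for one or two quadratic forms, this number is attained by a \emph{quadratic} circuit, in which only affine functions are multiplied. We answer in the negative the question of whether the same holds for all systems of quadratic forms. We give five forms in twelve variables that can be computed with $9$ AND gates, but that require $10$ in a quadratic circuit.

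The gap can moreover be a constant factor. We construct explicit bilinear maps over $\F_2$ of multiplicative complexity $(8+o(1))k^2$, whose quadratic complexity and tensor rank are both exactly $9k^2$.
\end{abstract}

\section{Introduction}

Let $F\colon\F_2^n\to\F_2^m$ be a Boolean map. A \emph{circuit} for $F$ with $t$ gates is a sequence of products
\[g_1=A_1B_1,\ \ldots,\ g_t=A_tB_t,\]
where the \emph{factors} $A_i,B_i$ are linear combinations of $1$, the input variables and $g_1,\ldots,g_{i-1}$, such that every coordinate of $F$ is equal, as a function, to a linear combination of $1$, the input variables and $g_1,\ldots,g_t$.\footnote{This is a circuit over the basis $\{\wedge,\oplus,1\}$ in which only the $\wedge$ gates are counted.} The least such $t$ is the \emph{multiplicative complexity} $\MC(F)$ (see~\cite{Sch88}).

A circuit is \emph{quadratic} if no gate appears in a factor of another, so that all factors are affine functions of the input. Such circuits compute precisely the \emph{quadratic maps}, whose coordinates have degree at most $2$. For a quadratic map $F$, let $\QC(F)$ be the least number of gates in a quadratic circuit for $F$. If $F$ is bilinear, one may further require each gate to multiply a linear form in the first argument by a linear form in the second, and the minimum is then the \emph{tensor rank} $\R(F)$. By definition,
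\begin{equation}\label{eq:easy}
\MC(F)\le\QC(F)\le\R(F).
\end{equation}

If the outputs are to be computed as \emph{formal} polynomials, then it is classical that nothing is gained by going above degree $2$ (see~\cite{Win70,Str73} and~\cite[Chapter~14]{BCS97}). Indeed, writing $P^{(j)}$ for the homogeneous component of $P$ of degree $j$, we have
\begin{equation}\label{eq:hom}
(AB)^{(2)}=A^{(1)}B^{(1)}+A^{(0)}B^{(2)}+B^{(0)}A^{(2)},
\end{equation}
so by induction the quadratic components of all gates lie in the span of the $t$ products $A_i^{(1)}B_i^{(1)}$. This argument does not apply to Boolean circuits, since the identity $x^2=x$ lets terms of high degree drop back to degree $2$. Its conclusion nevertheless holds when there are few outputs.

\begin{theorem}[Mirwald--Schnorr~\cite{MS92}]\label{thm:MS}
If $F\colon\F_2^n\to\F_2^m$ is quadratic and $m\le2$, then $\MC(F)=\QC(F)$.
\end{theorem}

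Does $\MC(F)=\QC(F)$ hold for every quadratic map? The question goes back to the work of Mirwald and Schnorr, which first appeared in 1987, and it was raised again by Boyar and Find~\cite{BF18}. It matters because the coding-theoretic lower bounds for polynomial and finite field multiplication~\cite{BD80,LSW83} are proved for bilinear or quadratic circuits. A positive answer would have transferred all such bounds, with no loss, to unrestricted Boolean circuits. To our knowledge, no quadratic map with $\MC(F)<\QC(F)$ was known.

\subsection{More than two forms}

We show that the answer is negative, already for a rather small map.

\begin{main}\label{thm:small}
There is a quadratic map $F\colon\F_2^{12}\to\F_2^5$ with
\[\MC(F)=9\quad\text{and}\quad\QC(F)=10.\]
\end{main}

The five forms, and a circuit with nine gates, are written out in Example~\ref{ex:explicit}. Our second result shows that the saving can be a constant fraction of the gates, even for bilinear maps.

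\begin{main}\label{thm:gap}
For every $k\ge1$ there is an explicit bilinear map $F_k$ over $\F_2$, with $8k^2+4k$ input bits and $4k^2$ output bits, such that
\[8k^2\le\MC(F_k)\le8k^2+2k\quad\text{and}\quad\QC(F_k)=\R(F_k)=9k^2.\]
\end{main}

In particular, $\QC(F_k)/\MC(F_k)\to9/8$. By~\eqref{eq:hom}, every division-free arithmetic circuit over $\F_2$ that computes $F_k$ formally needs $9k^2$ nonscalar multiplications. Thus, for $k\ge3$, Boolean circuits for $F_k$ beat all such arithmetic circuits. In both theorems our circuits have only two layers of AND gates.

The main difficulty is that the lower bound must be exact for quadratic circuits and yet false for general ones. The usual source of exact bounds is the substitution method, and on its face this method does not distinguish between the two models: in either one, it eliminates a gate for each substituted variable. The distinction that we exploit lies in \emph{what} is substituted. In a quadratic circuit the variables are replaced by affine functions, while in a general circuit they may be replaced by nonlinear ones. We design a map with outputs that a quadratic substitution cancels completely, and that no affine substitution does.

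We do not determine whether Theorem~\ref{thm:MS} extends to three or four forms, nor whether the ratio $\QC/\MC$ is bounded.

\section{Preliminaries and proof outline}

\subsection{Preliminaries}

All equalities below are equalities of functions. The words linear, affine, span and dimension always refer to $\F_2$.

For a Boolean map $F$, denote by $\dim^*(F)$ the dimension of the span of its coordinates modulo affine functions. Modulo affine functions, the outputs of a circuit lie in the span of its gates. This gives the following.

\begin{observation}\label{obs:dim}
Every circuit for $F$ has at least $\dim^*(F)$ gates.
\end{observation}

It will be convenient to group bits in pairs. Let $\F_4=\{0,1,\om,\om^2\}$ with $\om^2=\om+1$, and identify $x=x_0+x_1\om\in\F_4$ with $(x_0,x_1)\in\F_2^2$. The conjugate, trace and norm of $x$ are
\[\bar x=x^2,\qquad\Tr(x)=x+\bar x,\qquad\N(x)=x\bar x.\]
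Conjugation, trace and multiplication by a constant are linear, and so they cost no gates. The two coordinates of $x$ are
\begin{equation}\label{eq:coords}
x_0=\Tr(\bar\om x)\quad\text{and}\quad x_1=\Tr(x).
\end{equation}
The norm $\N(x)=x_0x_1+x_0+x_1$ costs one gate. Every linear map $\F_4\to\F_4$ has the form $y\mapsto by+b'\bar y$ with $b,b'\in\F_4$.\footnote{These $16$ maps are linear and distinct, and there are $16$ linear maps in total.}

The letter $\zeta$ always ranges over the three nonzero elements of $\F_4$. Note that $\bar\zeta=\zeta^{-1}$, and that
\begin{equation}\label{eq:orth}
\sum_\zeta\zeta^j=\begin{cases}1&\text{if }3\mid j,\\0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Proof outline}

The only non-quadratic step in our circuits is the identity
\begin{equation}\label{eq:key}
x\cdot(w+xy)=xw+\bar xy\qquad(x,y,w\in\F_4).
\end{equation}
The left hand side is computed by two nested multiplications, but the right hand side is bilinear over $\F_2$. So a general circuit that has to compute $xy$ anyway, and has to multiply $x$ by $w$ anyway, obtains the term $\bar xy$ for free.

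This alone gives no separation, since Karatsuba's three-gate multiplication in $\F_4$~\cite{KO62} also produces a third bilinear form, from which a quadratic circuit can obtain the same term. We therefore arrange for both multiplications to be done in other ways. For the inner one we use Winograd's inner product trick~\cite{Win68}, which is cheaper when there are many products, and whose by-products are norms. For the outer one we use a six-gate gadget $S$, in which every gate has an input bit of its own and is therefore indispensable. Forcing gates by adjoining rank-one slices is a familiar device in the study of tensor rank (e.g.,~\cite{Has90,Shi19}). The construction is given in Section~\ref{sec:maps}.

For the lower bound, we first eliminate the gates of the gadgets by substitution (Section~\ref{sec:subst}), and then count the dimension of the remaining outputs. The substitution $w=xy$ makes both coordinates of~\eqref{eq:key} vanish. In contrast, Proposition~\ref{prop:dim} shows that under every \emph{affine} substitution, at least one dimension per gadget survives. Each surviving dimension costs a quadratic circuit one more gate.

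\section{Substitution, affine and nonlinear}\label{sec:subst}

In this section we consider maps of the form
\begin{equation}\label{eq:form}
F(a,z)=F_0(a)+B(a,z),\qquad a\in\F_2^s,\ z\in\F_2^r,
\end{equation}
where $B$ is bilinear and \emph{nondegenerate}, meaning that $B(\cdot,z)$ is not identically zero for any $z\ne0$. For a map $\varphi\colon\F_2^s\to\F_2^r$, write $F^\varphi(a)=F(a,\varphi(a))$.

The next two lemmas are versions of the substitution method of Pan~\cite{Pan66} and Winograd~\cite{Win70}. Following it by a dimension count goes back to Fiduccia~\cite{Fid71}. We include proofs, as we need the Boolean setting and the exact form of $\varphi$.

\begin{lemma}[affine substitution]\label{lem:affine}
If $F$ as in~\eqref{eq:form} is quadratic, then $\QC(F)\ge r+\dim^*(F^\varphi)$ for some \emph{affine} map $\varphi$.
\end{lemma}

\begin{lemma}[nonlinear substitution]\label{lem:general}
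If $F$ is as in~\eqref{eq:form}, then $\MC(F)\ge r+\dim^*(F^\varphi)$ for some map $\varphi$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:affine}]
Fix a quadratic circuit for $F$ with $t=\QC(F)$ gates. Each factor is the sum of an affine function of $a$ and a linear function of $z$, which we call its $z$-part. Choose a set $I$ of gates, and one factor $\alpha_i(a)+\beta_i(z)$ of each gate $i\in I$, such that the $\beta_i$ are linearly independent and $|I|$ is as large as possible. By maximality, the $z$-parts of both factors of every gate outside $I$ lie in the span of the $\beta_i$. By independence, there is an affine map $\varphi$ with
\[\beta_i(\varphi(a))=\alpha_i(a)\quad\text{for all }i\in I\text{ and all }a.\]

We claim that $|I|=r$. Otherwise there is $z_0\ne0$ with $\beta_i(z_0)=0$ for all $i\in I$. For every $a$, each gate then takes the same value at the two points $(a,\varphi(a))$ and $(a,\varphi(a)+z_0)$. Indeed, the gates in $I$ vanish at both points, and the factors of the other gates are unaffected by adding $z_0$. Since $F$ is an affine map plus a linear combination of gates, the difference
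\[F(a,\varphi(a)+z_0)-F(a,\varphi(a))=B(a,z_0)\]
does not depend on $a$. Being linear in $a$, it is identically zero, which contradicts nondegeneracy.

Substituting $z=\varphi(a)$ therefore makes $r$ gates vanish. The remaining $t-r$ gates form a circuit for $F^\varphi$, and Observation~\ref{obs:dim} gives $t-r\ge\dim^*(F^\varphi)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:general}]
We use induction on $r$, the case $r=0$ being Observation~\ref{obs:dim}. Let $r\ge1$, and fix a circuit for $F$ with $t=\MC(F)$ gates. Some factor involves a $z$-variable, since otherwise $B(a,z)=F(a,z)-F(a,0)$ would not depend on $a$. Let $g_i$ be the first gate with such a factor. The earlier gates depend only on $a$, so this factor is $\psi(a)+\beta(z)$, where $\beta\ne0$ is linear and $\psi$ is a linear combination of $1$, the $a$-variables and $g_1,\ldots,g_{i-1}$.

Pick $e$ with $\beta(e)=1$, and substitute $z=z'+\psi(a)e$ with $z'\in\ker\beta$. This leaves the earlier gates unchanged and makes $g_i$ vanish. The later factors and the outputs remain linear combinations of the allowed kind. We obtain a circuit with $t-1$ gates for
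\[F'(a,z')=\big(F_0(a)+\psi(a)B(a,e)\big)+B(a,z'),\]
which is of the form~\eqref{eq:form} with $r-1$ in place of $r$. Let $\varphi'$ be the map given by the induction hypothesis for $F'$. Then $\varphi(a)=\varphi'(a)+\psi(a)e$ is as required.
\end{proof}

\section{The maps and their circuits}\label{sec:maps}

We begin with the gadget for the outer multiplication. For $x,v,v',w\in\F_4$ and $u,u'\in\F_2$, put
\[S(x,u,u';v,v',w)=xw+(\bar x\bar v+uv)+\om(\bar x\bar v'+u'v').\]
This is a bilinear map in $(x,u,u')$ and $(v,v',w)$. It is nondegenerate. Indeed, if it vanishes for all $(x,u,u')$, then taking $(0,1,0)$ and $(0,0,1)$ gives $v=v'=0$, and taking $(1,0,0)$ then gives $w=0$.

\begin{definition}\label{def:maps}
The map $F_k$ has inputs $x_i,y_j,v_{ij},v'_{ij},w_{ij}\in\F_4$ and $u_{ij},u'_{ij}\in\F_2$, for $i,j\in[k]$. Its outputs are the $2k^2$ elements of $\F_4$
\[x_iy_j\quad\text{and}\quad G_{ij}=\bar x_iy_j+S(x_i,u_{ij},u'_{ij};v_{ij},v'_{ij},w_{ij})\qquad(i,j\in[k]).\]
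The map $F_1^+$ is $F_1$ with one more output bit, $\N(x)+\N(y)$.\footnote{We drop the indices when $k=1$.}
\end{definition}

Note that $F_k$ is bilinear in $(x,u,u')$ and $(y,v,v',w)$, with $8k^2+4k$ input bits and $4k^2$ output bits. The map $F_1^+$ is quadratic, with $12$ input bits and $5$ output bits.

\begin{proposition}[upper bounds]\label{prop:upper}
We have
\[\MC(F_k)\le8k^2+2k,\qquad\R(F_k)\le9k^2,\qquad\MC(F_1^+)\le9,\qquad\QC(F_1^+)\le10.\]
\end{proposition}

The proof uses the following circuit for $S$.

\begin{lemma}\label{lem:S}
$\R(S)\le6$.
\end{lemma}
\begin{proof}
For $x,v\in\F_4$ and $u,c\in\F_2$, by~\eqref{eq:orth},
\begin{equation}\label{eq:three}
\begin{aligned}
\sum_\zeta\zeta\,\big(\Tr(\bar\zeta x)+u\big)\big(\Tr(\bar\zeta v)+c\big)
&=\sum_\zeta\zeta\,(\zeta^{-1}x+\zeta\bar x+u)(\zeta^{-1}v+\zeta\bar v+c)\\
&=xc+\bar x\bar v+uv.
\end{aligned}
\end{equation}
The left hand side uses three products of linear forms. Now write $w=c+c'\om$ with $c,c'\in\F_2$, and note that $S=(xc+\bar x\bar v+uv)+\om(xc'+\bar x\bar v'+u'v')$.
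\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
We start with general circuits. By~\eqref{eq:key},
\begin{equation}\label{eq:G}
G_{ij}=S(x_i,u_{ij},u'_{ij};v_{ij},v'_{ij},w_{ij}+x_iy_j).
\end{equation}
So once $x_iy_j$ is available, $G_{ij}$ costs six more gates by Lemma~\ref{lem:S}. For the products $x_iy_j$ we use Winograd's trick, in the form
\begin{equation}\label{eq:winograd}
\N(x+\zeta\bar y)=\N(x)+\N(y)+\Tr(\bar\zeta xy).
\end{equation}
Compute the $2k$ norms $\N(x_i)$ and $\N(y_j)$, and the $2k^2$ norms $\N(x_i+\zeta\bar y_j)$ with $\zeta\in\{1,\om\}$. By~\eqref{eq:winograd} and~\eqref{eq:coords}, these give both coordinates of every $x_iy_j$. Hence $\MC(F_k)\le2k+2k^2+6k^2$.

For $F_1^+$, compute instead the three norms $\N(x+\zeta\bar y)$. By~\eqref{eq:winograd} and~\eqref{eq:orth},
\begin{equation}\label{eq:norms}
\sum_\zeta\N(x+\zeta\bar y)=\N(x)+\N(y)\quad\text{and}\quad\sum_\zeta\zeta\N(x+\zeta\bar y)=xy.
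\end{equation}
Hence $\MC(F_1^+)\le3+6$.

We turn to quadratic circuits. Since $\Tr(x)\Tr(y)+\Tr(xy)=\bar xy+x\bar y$, we also have
\begin{equation}\label{eq:G2}
G_{ij}=\Tr(x_i)\Tr(y_j)+\Tr(x_iy_j)+S(x_i,u_{ij},u'_{ij};v_{ij},v'_{ij},w_{ij}+\bar y_j).
\end{equation}
The last term costs six bilinear gates. Together with the gate $\Tr(x)\Tr(y)$ and the three gates in~\eqref{eq:norms}, this gives $\QC(F_1^+)\le10$. For $F_k$, compute for each pair $(i,j)$ the three products $\Tr(\bar\zeta x_i)\Tr(\bar\zeta y_j)$. By~\eqref{eq:three} with $u=c=0$, they give $\bar x_i\bar y_j$, and thus $x_iy_j$. The product with $\zeta=1$ is the first term in~\eqref{eq:G2}. Hence $\R(F_k)\le(3+6)k^2$.
\end{proof}

\begin{example}[The map $F_1^+$ in coordinates]\label{ex:explicit}
In this example $x=x_0+x_1\om$ and $y=y_0+y_1\om$, and $z_1,\ldots,z_6$ are the second factors of the six gates in Lemma~\ref{lem:S}, which form a system of coordinates for $(v,v',w)$. Up to linear terms, the outputs of $F_1^+$ are
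\begin{align*}
f_1&=x_0x_1+y_0y_1,\\
f_2&=x_0y_0+x_1y_1,\\
f_3&=x_0y_1+x_1y_0+x_1y_1,\\
f_4&=x_0y_0+x_1y_0+x_1y_1+(x_1+u)z_1+(x_0+x_1+u)z_3+(x_0+u')z_5+(x_0+x_1+u')z_6,\\
f_5&=x_0y_1+x_1y_0+(x_0+u)z_2+(x_0+x_1+u)z_3+(x_1+u')z_4+(x_0+u')z_5.
\end{align*}
The three gates
\[p_1=(x_0+y_1)(x_1+y_0),\quad p_2=(x_0+y_0+y_1)(x_1+y_1),\quad p_3=(x_0+y_0)(x_1+y_0+y_1)\]
give $f_2=p_2+p_3+y_0+y_1$, $f_3=p_1+p_3+y_0$ and $f_1=p_1+f_2$. The six gates
\begin{align*}
g_1&=(x_1+u)(z_1+f_2),&g_2&=(x_0+u)(z_2+f_2),&g_3&=(x_0+x_1+u)(z_3+f_2),\\
g_4&=(x_1+u')(z_4+f_3),&g_5&=(x_0+u')(z_5+f_3),&g_6&=(x_0+x_1+u')(z_6+f_3)
\end{align*}
then give $f_4=g_1+g_3+g_5+g_6$ and $f_5=g_2+g_3+g_4+g_5$.
\end{example}

\section{Proof of Theorems~\ref{thm:small} and~\ref{thm:gap}}\label{sec:main}

From now on $a=(x,u,u',y)$ and $z=(v,v',w)$, where each letter stands for the tuple of all variables of that name. Since $S$ is nondegenerate, $F_k$ is of the form~\eqref{eq:form} with $r=6k^2$, and $F_1^+$ is of that form with $r=6$.

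\subsection{What survives an affine substitution}

Abbreviate $\xi=(x,u,u')$. The \emph{mixed part} of a function $q(\xi,y)$ is
\[\mix(q)(\xi,y)=q(\xi,y)+q(\xi,0)+q(0,y)+q(0,0).\]
The operator $\mix$ is linear. It fixes bilinear functions of $(\xi,y)$, and it annihilates functions of $\xi$ alone and functions of $y$ alone. In particular, it annihilates affine functions.

\begin{proposition}\label{prop:dim}
For every affine map $\varphi$, the mixed parts of the coordinates of $F_k^\varphi$ span a space of dimension at least $3k^2$.
\end{proposition}

\begin{proof}
Each of $v_{ij},v'_{ij},w_{ij}$ is replaced by an affine function of $\xi$ plus a linear function of $y$. Denote these linear functions by $V_{ij},V'_{ij},W_{ij}\colon\F_4^k\to\F_4$. Since $S$ is bilinear, the mixed part of $G_{ij}$ after the substitution is
\begin{equation}\label{eq:H}
H_{ij}=\bar x_iy_j+x_iW_{ij}(y)+\Big(\bar x_i\overline{V_{ij}(y)}+u_{ij}V_{ij}(y)\Big)+\om\Big(\bar x_i\overline{V'_{ij}(y)}+u'_{ij}V'_{ij}(y)\Big).
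\end{equation}
The outputs $x_iy_j$ are their own mixed parts. Their coordinates span the space
\[\mathcal P=\Big\{\Tr\Big(\sum_{i,j}c_{ij}x_iy_j\Big)\ \Big\vert\ c\in\F_4^{k\times k}\Big\},\]
which has dimension $2k^2$. Every function in $\mathcal P$ has the following two properties:
\begin{enumerate}
\item[(i)] it does not depend on $u$ or $u'$;
\item[(ii)] it is invariant under $(x,y)\mapsto(\zeta x,\zeta^{-1}y)$ for every $\zeta$.
\end{enumerate}
Consider the $\F_2$-subspace
\[\Lambda=\Big\{\lambda\in\F_4^{k\times k}\ \Big\vert\ \Tr\Big(\sum_{i,j}\lambda_{ij}H_{ij}\Big)\in\mathcal P\Big\}.\]
The dimension that we need to bound is $2k^2+(2k^2-\dim\Lambda)$. We claim that
\begin{equation}\label{eq:claim}
\Lambda\cap\om\Lambda=\{0\}.
\end{equation}
This suffices, as it implies $2\dim\Lambda\le\dim\F_4^{k\times k}=2k^2$.

To prove~\eqref{eq:claim}, let $\lambda\in\Lambda\cap\om\Lambda$ and put $H=\sum_{i,j}\lambda_{ij}H_{ij}$. Since $\lambda$ and $\bar\om\lambda$ both lie in $\Lambda$, the two coordinates $\Tr(H)$ and $\Tr(\bar\om H)$ of $H$ lie in $\mathcal P$. Thus $H$ itself satisfies (i) and (ii).

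By~\eqref{eq:H}, the coefficient of $u_{ij}$ in $H$ is $\lambda_{ij}V_{ij}(y)$, and that of $u'_{ij}$ is $\om\lambda_{ij}V'_{ij}(y)$. Property (i) therefore forces $V_{ij}=V'_{ij}=0$ whenever $\lambda_{ij}\ne0$, and so
\[H=\sum_{i,j}\lambda_{ij}\big(\bar x_iy_j+x_iW_{ij}(y)\big).\]
Now fix a pair $(i,j)$, and set all variables other than $x_i$ and $y_j$ to zero. What is left of $H$ is $\lambda_{ij}\bar x_iy_j$ plus $x_i$ times a linear function of $y_j$, that is,
\[\lambda_{ij}\bar x_iy_j+x_i(by_j+b'\bar y_j)\]
for some $b,b'\in\F_4$. At $(x_i,y_j)=(\zeta,\zeta^{-1})$ this equals
\[b+\lambda_{ij}\zeta+b'\zeta^2.\]
By (ii), this polynomial of degree at most $2$ takes the same value at all three choices of $\zeta$. It is therefore constant, and $\lambda_{ij}=0$. As $(i,j)$ was arbitrary, \eqref{eq:claim} follows.
\end{proof}

\begin{remark}
The bits $u_{ij},u'_{ij}$ play no role in the identity~\eqref{eq:key}, but they are essential here. Without them, the linear substitution $v_{ij}=\bar y_j$, $v'_{ij}=w_{ij}=0$ would make every $G_{ij}$ vanish. The assumption that $\varphi$ is affine is essential too: by~\eqref{eq:G}, the quadratic substitution $v_{ij}=v'_{ij}=0$, $w_{ij}=x_iy_j$ does make every $G_{ij}$ vanish.
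\end{remark}

\subsection{Main proofs}

The upper bounds in both theorems are given by Proposition~\ref{prop:upper}, so only the lower bounds remain.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Since $\mix$ is linear and annihilates affine functions, Proposition~\ref{prop:dim} gives $\dim^*(F_k^\varphi)\ge3k^2$ for every affine $\varphi$. By Lemma~\ref{lem:affine},
\[\QC(F_k)\ge6k^2+3k^2=9k^2.\]
Together with~\eqref{eq:easy} and Proposition~\ref{prop:upper}, this shows that $\QC(F_k)=\R(F_k)=9k^2$.

For an arbitrary $\varphi$, the map $F_k^\varphi$ still has the outputs $x_iy_j$, whose $2k^2$ coordinates are linearly independent modulo affine functions. By Lemma~\ref{lem:general}, $\MC(F_k)\ge6k^2+2k^2=8k^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Take $F=F_1^+$. For any map $\varphi$, let $\mathcal V$ be the span of the coordinates of $F^\varphi$ modulo affine functions, and view $\mix$ as a linear map on $\mathcal V$. The output $\N(x)+\N(y)$ is not affine and has zero mixed part, so the kernel of $\mix$ is nontrivial. Hence
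\[\dim^*(F^\varphi)\ge1+\dim\mix(\mathcal V).\]
The space $\mix(\mathcal V)$ always contains the two coordinates of $xy$, so Lemma~\ref{lem:general} gives $\MC(F)\ge6+1+2=9$. If $\varphi$ is affine, then $\dim\mix(\mathcal V)\ge3$ by Proposition~\ref{prop:dim}, so Lemma~\ref{lem:affine} gives $\QC(F)\ge6+1+3=10$.
\end{proof}

\end{document}
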